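\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\g{\mathfrak g}
\newcommand\Cc{\mathcal C_c^\infty}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\id{id}

\begin{document}

\title[The supergroup Dixmier--Malliavin Theorem]
{An elementary proof of the supergroup Dixmier--Malliavin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alldridge's theorem that the smooth vectors of a
continuous Fr\'echet representation of a Lie supergroup coincide with its
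G\r{a}rding space. The classical Dixmier--Malliavin Theorem is not assumed, and
is obtained as a special case. Its analytic core is replaced by the iteration
of one integration by parts, so that no Fourier transforms or entire functions
are needed. The odd variables are handled by one change of coordinates.
\end{abstract}

\maketitle

\section{Introduction}

In 1947, G\r{a}rding \cite{garding} observed that averaging a vector in a Lie
group representation against a test function produces a smooth vector. In 1978,
Dixmier--Malliavin \cite{dm} proved that in a Fr\'echet representation, every
smooth vector is a finite sum of such averages. Alldridge \cite[\S3.3]{a-conv}
extended this to Lie supergroups, with compactly supported Berezinian densities
in place of test functions; a later version is
\cite[Proposition 2.15]{a-glob}. The proof in \cite{a-conv} passes through
distribution vectors and singly generated subsupergroups, and it quotes the
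hard analysis from \cite{dm}.

That analysis takes place on the real line. One forms an entire function
$P(z)=\prod_n(1+z^2/\lambda_n^2)$, shows that $1/P$ is a Schwartz function, and
cuts off its Fourier transform. The error caused by the cut-off has to remain
smooth under a differential operator of infinite order, which calls for bounds
on all derivatives, uniform in the sequence $(\lambda_n)$. Casselman
\cite{casselman} gives an exposition. The simplest version known to us is due
to Hegde \cite{hegde}; it follows the same plan, using Hadamard products, the
Fourier transform and a shift of contour. The extension to groupoids by Francis
\cite{francis} quotes the lemma of \cite{dm}, and the recent strong
factorisation theorem of \cite{cdhvz} also rests on entire functions.

The difficulty disappears if one cuts off \emph{before} taking the product. The
operator $1+\lambda^{-1}\frac d{dt}$ has the fundamental solution
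$\lambda e^{-\lambda t}1_{t\geqslant0}$. Truncating it causes an error which is
an explicit test function, and which tends to zero with all its derivatives as
$\lambda\to\infty$. One may therefore multiply infinitely many of these first
order identities, taking each $\lambda$ large enough. This gives the
factorisation on the line (Proposition \ref{prop:line}). As for the odd
variables, every distribution on $\R^{0|q}$ is a smooth density. Hence, the
test densities of the underlying Lie group are already smooth densities on the
supergroup, and they generate all the others (Lemma \ref{lem:split}). The
theorem follows in full, including the construction of the action and the
location of the factors, and without the reflexivity assumed in \cite{a-conv}
(Theorem \ref{th:main}).

Several ingredients are borrowed. Applying an infinite product of operators to
a vector, and passing from $\R$ to a Lie group by coordinates of the second
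kind, are ideas of \cite{dm}. Truncated fundamental solutions are the usual
route to factors of finite smoothness, \emph{cf.}~\cite{cartier} and
\cite[\S2]{francis}. Infinite convolutions are a familiar source of test
functions \cite[\S1.3]{hoermander}. Choosing factors one at a time from an
approximate unit goes back to Cohen \cite{cohen}; see \cite{pv} for the
Schwartz algebra. What we have not found in the literature is the product of
truncated first order identities in Section \ref{sec:line}. Beyond calculus in
Fr\'echet spaces, we use only the textbook facts recalled in
\S\ref{subs:prelim}.

The paper \cite{a-conv} states one other theorem, on the existence of
supermanifolds of maps. We do not use it, and it is false in the stated
generality (Remark \ref{rem:maps}).

\section{A factorisation on the real line}\label{sec:line}

\subsection{Truncated resolvents}

\begin{para}\label{par:setting}
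Let $E$ be a Fr\'echet space with defining seminorms
$|\cdot|_1\leqslant|\cdot|_2\leqslant\dotsb$. Let $\pi$ be a continuous
representation of $\R$ on $E$, and $X$ a continuous operator on $E$ such that
\[
  \tfrac d{dt}\pi(t)u=\pi(t)Xu\quad\text{for all }u\in E .
\]
For a compactly supported measure $\mu$ on $\R$, put
$\pi(\mu)u=\int\pi(t)u\,d\mu(t)$. Then $\pi(\mu*\nu)=\pi(\mu)\pi(\nu)$, so these
operators commute. We identify a function $f$ with the measure $f\,dt$, and
write $\|f\|_m=\max_{i\leqslant m}\sup|f^{(i)}|$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and
to $0$ on $[1,\infty)$. For $s\geqslant1$, define
\[
  k_s(t)=s^2e^{-s^2t}\chi(st)\,1_{t\geqslant0}
  \quad\text{and}\quad
  r_s(t)=-s\,e^{-s^2t}\chi'(st).
\]
Both functions are supported in $[0,1/s]$, and $r_s$ is smooth.
\end{para}

\begin{lemma}\label{lem:step}
Let $u\in E$, $m\geqslant0$, and $f\in\mathcal C_c^m(\R)$.
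\begin{enumerate}
\item We have $\pi(k_s)(u-s^{-2}Xu)=\pi(\delta-r_s)u$.
\item As $s\to\infty$, $\|r_s\|_m\to0$.
\item We have $k_s*f\in\mathcal C_c^{m+1}(\R)$, and $\|k_s*f-f\|_m\to0$ as
$s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Integrate the following identity over $[0,1/s]$:
\[
  -\tfrac d{dt}\bigl(e^{-s^2t}\chi(st)\pi(t)u\bigr)
  =k_s(t)\pi(t)(u-s^{-2}Xu)+r_s(t)\pi(t)u .
\]

(2). On the support of $r_s$, we have $t\geqslant1/(2s)$. By the Leibniz rule,
$\|r_s\|_m\leqslant C_ms^{2m+1}e^{-s/2}$, with $C_m$ independent of $s$.

(3). Convolution commutes with differentiation, so we may take $m=0$. We have
$(k_s*f)(t)=\int_{-\infty}^tK(t-\tau)f(\tau)\,d\tau$ with the smooth function
$K(t)=s^2e^{-s^2t}\chi(st)$, so $k_s*f$ is $\mathcal C^1$. Moreover, $k_s$ is
non-negative, is supported in $[0,1/s]$, and has integral between $1-e^{-s/2}$
and $1$. Since $f$ is bounded and uniformly continuous, $k_s*f\to f$ uniformly.
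\end{proof}

\subsection{The infinite product}

\begin{proposition}\label{prop:line}
Let $v\in E$ and $\eps>0$. There exist real $f,h\in\Cc(\R)$ supported in
$[0,\eps]$, and $w$ in the closed span of $v,Xv,X^2v,\dotsc$, such that
\[
  v=\pi(f)w+\pi(h)v .
\]
\end{proposition}

\begin{proof}
Start with $f_0=\delta$, $h_0=0$, $w_0=v$. For $n\geqslant1$, and a number
$s=s_n\geqslant\max(1,2^n/\eps)$ to be chosen below, put
\[
  f_n=k_s*f_{n-1},\qquad
  \delta-h_n=(\delta-r_s)*(\delta-h_{n-1}),\qquad
  w_n=w_{n-1}-s^{-2}Xw_{n-1}.
\]
By Lemma \ref{lem:step} (1),
$\pi(f_n)w_n=\pi(\delta-r_s)\pi(f_{n-1})w_{n-1}$. Thus, by induction,
\begin{equation}\label{eq:invariant}
  \pi(f_n)w_n=v-\pi(h_n)v .
\end{equation}
Since $\sum_n1/s_n\leqslant\eps$, all $f_n$ and $h_n$ are supported in
$[0,\eps]$. Each $h_n=h_{n-1}+r_s-r_s*h_{n-1}$ is smooth. The function $f_2$ is
continuous, being a convolution of two bounded functions of compact support. By
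Lemma \ref{lem:step} (3), $f_n\in\mathcal C_c^{n-2}(\R)$ for all $n\geqslant2$.

Suppose that $s_1,\dotsc,s_{n-1}$ have been chosen. By Lemma \ref{lem:step} (2)
and (3), the quantities
\begin{align*}
  |w_n-w_{n-1}|_n&=s^{-2}|Xw_{n-1}|_n,\\
  \|h_n-h_{n-1}\|_n&\leqslant(1+\|h_{n-1}\|_{L^1})\,\|r_s\|_n,\\
  \|f_n-f_{n-1}\|_{n-3}&=\|k_s*f_{n-1}-f_{n-1}\|_{n-3}
  \qquad(\text{only for }n\geqslant3)
\end{align*}
tend to $0$ as $s\to\infty$. Choose $s_n$ so large that each is at most
$2^{-n}$.

Then $w_n$ converges to some $w$ in the closed span of the $X^iv$. For every
$m$, the sequences $(f_n)_{n\geqslant m+2}$ and $(h_n)$ are Cauchy for
$\|\cdot\|_m$. So they converge uniformly to smooth functions $f$ and $h$
supported in $[0,\eps]$. As $\pi([0,\eps])$ is equicontinuous, we may pass to
the limit in Equation \eqref{eq:invariant}.
\end{proof}

\section{Application to Lie supergroups}

\subsection{Densities and representations}\label{subs:prelim}

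Throughout, $G$ is a Lie supergroup of finite dimension $p|q$, with
multiplication $m$, Lie superalgebra $\g=\g_0\oplus\g_1$, and underlying Lie
group $\iota:G_0\to G$. Functions, densities and representation spaces may be
taken all real or all complex. Tensor products obey the sign rule.

We use two basic facts on finite-dimensional supermanifolds
\cite[Chapter II]{leites}. By the inverse function theorem, a morphism which is
bijective on points and on all tangent spaces is an isomorphism. By Berezin's
change of variables formula, isomorphisms transport compactly supported smooth
Berezinian densities and preserve their integrals.

\begin{definition}
Let $\mathcal E'(G)$ be the topological dual of the space of superfunctions on
$G$, with the \emph{convolution} $\mu*\nu=m_*(\mu\otimes\nu)$. The Berezin
integral embeds in it the space $\Cc(G)$ of compactly supported \emph{smooth
densities}. This is a subalgebra, because $m_*$ is transport by the isomorphism
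$(g,h)\mapsto(gh,h)$ of $G\times G$, followed by integration over $h$.
Likewise, $\Cc(G_0)$ denotes the compactly supported smooth densities on $G_0$.
\end{definition}

\begin{para}
A \emph{representation} of $G$ on a Fr\'echet super-vector space $E$ is an
action $\alpha:G\times E\to E$ which is linear in $E$. Thus, each $v\in E$ has
an orbit map $a(v)=\alpha(\cdot)v$, an $E$-valued superfunction on $G$. In a
chart $(x,\xi)$, it reads $\sum_I(a_I(x)v)\,\xi^I$, where $a_I(x)v$ is smooth
in $(x,v)$ and linear in $v$.

Distributions act by $\alpha(\mu)v=(\id\otimes\mu)(a(v))$. We only need this
for smooth densities and for distributions supported at a point, where it is a
finite sum of ordinary $E$-valued integrals or Taylor coefficients. The action
law says that $(a\otimes\id)\circ a=(\id\otimes m^*)\circ a$. Applying
$\id\otimes\mu\otimes\nu$ gives
\begin{equation}\label{eq:mult}
  \alpha(\mu)\alpha(\nu)=\alpha(\mu*\nu).
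\end{equation}
If $\alpha_0$ is the restriction of $\alpha$ to $G_0$ and
$\varphi\in\Cc(G_0)$, then by definition,
\begin{equation}\label{eq:restrict}
  \alpha(\iota_*\varphi)v=\alpha_0(\varphi)v
  :=\int_{G_0}\alpha_0(g)v\,\varphi(g).
\end{equation}
\end{para}

\begin{para}\label{par:garding}
Let $\alpha_0$ be a continuous representation of $G_0$ on a Fr\'echet space
$V$. The space $V_\infty$ of smooth vectors carries the coarsest topology for
which all $d\alpha_0(u):V_\infty\to V$, $u\in\mathfrak U(\g_0)$, are
continuous. It is a Fr\'echet space on which $G_0$ acts continuously, with
smooth orbit maps \cite[\S4.4.1]{warner}.

We recall G\r{a}rding's argument. For $\varphi\in\Cc(G_0)$ and $v\in V$, we
have $\alpha_0(g)\alpha_0(\varphi)v=\alpha_0(\delta_g*\varphi)v$.
Differentiation under the integral shows that $\alpha_0(\varphi)v\in V_\infty$
and $d\alpha_0(u)\alpha_0(\varphi)=\alpha_0(u*\varphi)$. Hence,
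$\alpha_0(\varphi):V\to V_\infty$ is continuous. Letting $\varphi$ run through
an approximate unit, one sees that $V_\infty$ is dense in $V$.
\end{para}

\subsection{The Dixmier--Malliavin Theorem}

For a subspace $W\subset V$, we write $\alpha(\Cc(G))W$ for the span of all
$\alpha(f)w$ with $f\in\Cc(G)$ and $w\in W$.

\begin{theorem}\label{th:main}
Let $\alpha_0$ be a continuous representation of $G_0$ on a Fr\'echet
super-vector space $V$, whose restriction to $V_\infty$ extends to a
representation $\alpha$ of $G$. Then the action of $\Cc(G)$ on $V_\infty$
extends uniquely to an action on $V$ by continuous operators, and
\[
  \alpha(\Cc(G))V=\alpha(\Cc(G))V_\infty=V_\infty .
\]
In fact, for every $v\in V_\infty$ and every neighbourhood $U$ of $1$ in $G_0$,
one can write
\[
  v=\sum_{j=1}^{2^p}\alpha(f_j)v_j ,
\]
where the $f_j\in\Cc(G)$ are supported in $U$ and the $v_j$ lie in the closure
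of $d\alpha(\mathfrak U(\g_0))v$ in $V_\infty$. In particular, the $v_j$ belong
to every closed $(G_0,\g)$-invariant subspace of $V_\infty$ containing $v$.
\end{theorem}

The odd variables enter only through the next lemma. The splitting of $G$ in
its proof is classical \cite{koszul}. The smoothness of $\delta$ on $\R^{0|1}$
is used in \cite{a-conv}, and presentations of $\Cc(G)$ in terms of $\Cc(G_0)$
are developed in \cite{a-glob}. The form we need has a direct proof.

\begin{lemma}\label{lem:split}
There are $e_I\in\mathcal E'(G)$, $I\subset\{1,\dotsc,q\}$, supported at $1$
and with $e_\varnothing=\delta_1$, which act by continuous operators in every
representation of $G$ and satisfy
\[
  \Cc(G)=\sum\nolimits_Ie_I*\iota_*\Cc(G_0).
\]
In particular, $\iota_*\Cc(G_0)\subset\Cc(G)$.
\end{lemma}

\begin{proof}
Take a chart $(x,\xi)$ of $G$ centred at $1$, and let $\sigma:\R^{0|q}\to G$ be
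given in this chart by $\theta\mapsto(0,\theta)$. Consider
\[
  \kappa=m\circ(\sigma\times\iota):\R^{0|q}\times G_0\to G .
\]
Its underlying map is the identity of $G_0$. Its tangent map at $(0,1)$ is the
sum of isomorphisms onto $\g_1$ and $\g_0$. Since $\kappa$ commutes with right
translations by $G_0$, all its tangent maps are bijective. So $\kappa$ is an
isomorphism.

Let $c_I$ be the distribution on $\R^{0|q}$ which extracts the coefficient of
$\theta^I$. Up to sign, it is the Berezin integral against the complementary
monomial, so the $c_I$ form a basis of the smooth densities on $\R^{0|q}$. The
compactly supported smooth densities on $\R^{0|q}\times G_0$ are therefore
exactly the sums $\sum_Ic_I\otimes\varphi_I$ with $\varphi_I\in\Cc(G_0)$. Put
$e_I=\sigma_*c_I$. Then $e_\varnothing=\delta_1$ and
$\kappa_*(c_I\otimes\varphi_I)=e_I*\iota_*\varphi_I$, which gives the
decomposition. Finally, on homogeneous vectors, $\alpha(e_I)$ agrees up to sign
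with the continuous operator $a_I(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f\in\Cc(G)$, and write $f=\sum_Ie_I*\iota_*\varphi_I$ by Lemma
\ref{lem:split}. By Equations \eqref{eq:mult} and \eqref{eq:restrict}, we have
\[
  \alpha(f)=\sum\nolimits_I\alpha(e_I)\,\alpha_0(\varphi_I)
  \quad\text{on }V_\infty .
\]
By \ref{par:garding}, the right hand side is a continuous operator
$V\to V_\infty$. Since $V_\infty$ is dense in $V$, it is the only extension of
$\alpha(f)$ to a continuous operator on $V$. For the same reason, linearity in
$f$ and Equation \eqref{eq:mult} persist on $V$. Thus, $\Cc(G)$ acts on $V$,
and
\[
  \alpha(\Cc(G))V_\infty\subset\alpha(\Cc(G))V\subset V_\infty .
\]

It remains to factorise a given $v\in V_\infty$. Let $x_1,\dotsc,x_p$ be a
basis of $\g_0$. Choose $\eps>0$ such that
$\Phi(t)=\exp(t_1x_1)\dotsm\exp(t_px_p)$ maps an open neighbourhood of
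$[0,\eps]^p$ diffeomorphically onto an open subset of $U$. The representations
$\pi_i(t)=\alpha_0(\exp tx_i)$ on $E=V_\infty$ satisfy the assumptions of
\ref{par:setting}, with $X=d\alpha(x_i)$.

Let $W$ be the closure of $d\alpha(\mathfrak U(\g_0))v$ in $V_\infty$. It is
stable under each $d\alpha(x_i)$. By Proposition \ref{prop:line}, for each $i$,
every vector in $W$ is a sum of two vectors $\pi_i(b)w$, where $w\in W$ and
$b\in\Cc(\R)$ is supported in $[0,\eps]$. Apply this to $v$ with $i=1$, to the
two resulting vectors $w$ with $i=2$, and so on. We find that $v$ is a sum of
$2^p$ vectors of the form
\[
  \pi_1(b_1)\dotsm\pi_p(b_p)w
  =\int_{\R^p}b_1(t_1)\dotsm b_p(t_p)\,\alpha_0(\Phi(t))w\,dt
  =\alpha(\iota_*\varphi)w .
\]
Here, $w\in W$, and $\varphi=\Phi_*(b_1(t_1)\dotsm b_p(t_p)\,dt)$ belongs to
$\Cc(G_0)$ and is supported in $U$, by the choice of $\eps$. (If $p=0$, then
$\varphi=\delta_1$.) By Lemma \ref{lem:split}, $\iota_*\varphi\in\Cc(G)$, and
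the proof is complete.
\end{proof}

\begin{remark}
In \cite{a-conv}, $V$ is reflexive, and $\alpha(f)$ is extended from $V_\infty$
to the space $V_{-\infty}\supset V$ of distribution vectors by transposition.
That extension is weak$^*$ continuous, the inclusion $V\to V_{-\infty}$ is
continuous, and $V_\infty$ is dense in $V$. So on $V$, it is the action
constructed above.

For $q=0$, Lemma \ref{lem:split} is trivial, and what remains is a proof of the
classical theorem \cite[Th\'eor\`eme 3.3]{dm} that every smooth vector lies in
the G\r{a}rding space.
\end{remark}

\begin{remark}\label{rem:maps}
The theorem of \cite[\S2.2]{a-conv} concerns possibly non-Hausdorff
supermanifolds $T$ with first countable local models. It asserts that the
functor $T\mapsto\mathrm{Hom}(T\times X,Y)$ is representable whenever $X$ has
finite-dimensional and $Y$ has metrisable local models. This fails for the
discrete manifold $X=\N$ and $Y=\mathbb S^1$.

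Indeed, a representing object $M$ would be a product of countably many circles
in that category. Taking $T$ to be a point shows that the projections define a
continuous bijection $M_0\to(\mathbb S^1)^\N$. For $T=\R^\N$, the maps
$t\mapsto e^{2\pi it_n}$ define a morphism $\R^\N\to M$, whose underlying
continuous map sends $[0,1]^\N$ onto $M_0$. So $M_0$ is quasi-compact, and the
bijection is a homeomorphism. Now, $M_0$ has a non-empty contractible open
subset, namely a convex chart domain. But every non-empty open subset of
$(\mathbb S^1)^\N$ contains a coordinate circle as a retract, a contradiction.
\end{remark}

\end{document}
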